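# The growth rate of sequential topological complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the growth rate $\lim \mathrm{TC}_n(X)/n$ of the sequential topological complexities of a finite complex can be irrational. More precisely, a real number $\rho\ge 58$ occurs as such a rate if and only if it is computable from above. The same holds for the Lusternik–Schnirelmann categories of the powers $X^n$. In particular, the rationality conjecture of Farber and Oprea fails already in its leading term. The proof combines an exact formula for the category of certain products with a calculation in complex cobordism.

## 1 Introduction

The sequential topological complexities $\mathrm{TC}_n(X)$ of a space $X$ were defined by Farber [Fa03] for $n=2$, and by Rudyak [Ru10] in general. They measure the difficulty of planning a motion through $n$ prescribed points. Thus $\mathrm{TC}_n(X)$ is the least $m$ such that $X^n$ is covered by $m+1$ open sets, over each of which the diagonal $X\to X^n$ has a homotopy section. We normalize the Lusternik–Schnirelmann category in the same way, so that a point has category $0$.

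For a connected finite complex one has
$$\mathrm{cat}(X^{n-1})\le \mathrm{TC}_n(X)\le \mathrm{cat}(X^n)$$
(see [BGRT14, §3]), and category is subadditive on products. Hence the *growth rate*
$$\rho(X)=\lim_n \frac{\mathrm{TC}_n(X)}{n}=\lim_n\frac{\mathrm{cat}(X^n)}{n}=\inf_n\frac{\mathrm{cat}(X^n)}{n}$$
exists.

Farber and Oprea [FO19] proposed that the series $\sum_{n\ge1}\mathrm{TC}_{n+1}(X)s^n$ always has the form $P(s)/(1-s)^2$, where $P$ is an integer polynomial with $P(1)=\mathrm{cat}(X)$. This is true in many cases, for instance for classifying spaces of torsion-free hyperbolic groups [HL22]. Farber, Kishimoto and Stanley [FKS20] proved a cohomological version. They also showed that the equation $P(1)=\mathrm{cat}(X)$ can fail, leaving the first assertion open. That assertion would make $\rho(X)=P(1)$ an integer.

Here we determine the values of $\rho$, outside a bounded interval. A real number is *computable from above* if it is the limit of a computable non-increasing sequence of rational numbers.

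**Theorem 1.1** *The growth rate of a connected finite complex is computable from above. Conversely, every real number $\rho\ge58$ that is computable from above is the growth rate of a connected finite complex.*

This is proved as theorem 10.2. For example, there is a finite complex with $\mathrm{TC}_n(X)\sim(57+\sqrt2)n$, and its generating series is not a rational function.

The argument has two parts. To a homotopy class $u$ of a spectrum we attach integers $0\le a_n(u)\le n$. For any finite complex $Y$ and any stable homotopy class $u$ of its loop space, we construct a finite complex $X$ with
$$\mathrm{cat}(X^n)=kn+a_n(u)$$
for all $n$, where $k$ is a constant. We then find classes for which $a_n(u)/n$ has a prescribed limit. The limit is governed by the divisibility of $u$ by $3$ and by a power of $v_1$. Infinite chains of relations allow one of these to be exchanged for the other at a prescribed rate, and the fundamental group of $Y$ encodes all the chains in finitely many cells.

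Section 2 relates category to parametrized spectra. The numbers $a_n(u)$ are defined in section 3, and the formula for category is theorem 4.1. Sections 5 and 6 prepare the passage to commutative algebra. In section 7 we construct the class $u$, and in sections 8 and 9 we estimate $a_n(u)$ from below and from above. The proof is assembled in section 10, and section 11 gives examples.

Several ingredients come from earlier work. The complexes of section 4 are modeled on an example of Lemaire and Sigrist [LS81]. The use of stable Hopf invariants to control the category of products goes back to Iwase [Iw98]. The upper estimate depends on the nilpotence theorem [DHS88], through a vanishing theorem of Hopkins and Smith. The form of theorem 1.1 recalls Hochman and Meyerovitch's description of the entropies of multidimensional shifts of finite type [HM10].

We have not tried to optimize the number $58$. Our examples have infinite fundamental groups, and we do not determine the growth rates of simply connected complexes.

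## 2 Parametrized spectra

All constructions are derived, and diagrams are homotopy coherent. We write $\mathbb S$ for the sphere spectrum, $\mathbb S[A]=\Sigma^\infty A_+$, and $E/E'$ for the cofiber of a given map $E'\to E$.

We begin with a standard remark. It holds in any stable symmetric monoidal category, with unit $1$ and exact product $\wedge$.

**Lemma 2.1** *Let $F'\to F\to F''$ be a cofiber sequence, and let $f\colon1\to E$ and $g\colon 1\to E'$ be maps. If $f\wedge F'$ and $g\wedge F''$ are null, then so is $g\wedge f\wedge F$.*

**Proof** The map $f\wedge F$ factors through $F''$. By naturality, $g\wedge f\wedge F$ then factors through $g\wedge F''$. ∎

Let $Z$ be a based connected space. A spectrum over $Z$ can be identified with its fiber at the base point, regarded as a module over $\mathbb S[\Omega Z]$. This is the stable form of the equivalence between retractive spaces and based spaces with a loop group action (see [KR02, 8.1]). Pullback $q^*$ along a map $q$ has a left adjoint $q_!$, given by extension of scalars. We write $\wedge$ for the fiberwise smash product and $\boxtimes$ for the external one.

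A map $A\to Z$ defines a spectrum $[A]$ over $Z$, whose fibers are the spectra $\mathbb S[A_z]$ of the homotopy fibers $A_z$. The unit is $\mathbb S_Z=[Z]$, and $R_Z=[*]$ is the free module. The mapping spectrum $\mathrm{Hom}(R_Z,E)$ is the fiber of $E$.

Call a map $\mathbb S_Z\to E$ *reduced* if it is null on the fiber at the base point. Call $R_Z\wedge C$ *induced*, where $C$ is any spectrum. We say that $F$ has *length at most $m$* if there is a filtration $0=F_{-1}\to F_0\to\dots\to F_m=F$ with induced cofibers.

**Proposition 2.2** *Let $Z$ be a connected finite complex.*

1. *If $\mathrm{cat}(Z)\le m$, then every smash product of $m+1$ reduced maps is null.*
2. *If $\dim Z\le 2m-1$, and $\mathbb S_Z$ is a retract of a spectrum of length at most $m$, then $\mathrm{cat}(Z)\le m$.*

**Proof** Let $G_m\to Z$ be the fiberwise join of $m+1$ copies of the path fibration. It has a section if and only if $\mathrm{cat}(Z)\le m$ [Sc66]. Its stable Euler class $\mathbb S_Z\to\mathbb S_Z/[G_m]$ is $b^{\wedge(m+1)}$, where $b\colon\mathbb S_Z\to\mathbb S_Z/R_Z$ is the quotient map. Every reduced map factors through $b$, and this proves (1).

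Since $b$ is reduced, its smash product with an induced spectrum is null. In case (2), lemma 2.1 therefore shows that $b^{\wedge(m+1)}$ is null. A fibration with $r$-connected fibers, over a complex of dimension at most $2r+1$, has a section if its stable Euler class vanishes [KW07, §3]. This applies to $G_m\to Z$ with $r=m-1$. ∎

## 3 Fat wedges

Let $f_i\colon F_i\to F_i'$, for $1\le i\le n$, be maps in a stable symmetric monoidal category. For $\sigma\subset\{1,\dots,n\}$, let $F(\sigma)$ be the smash product whose $i$-th factor is $F_i'$ when $i\in\sigma$, and $F_i$ otherwise. These objects form a cube. The *fat wedges*
$$\mathrm{Fat}_k(f_1,\dots,f_n)=\operatorname*{hocolim}_{|\sigma|\le k}F(\sigma)$$
map to $F_1'\wedge\dots\wedge F_n'$, and are natural in the arrows $f_i$. When all the arrows equal $F\to1$, we write $\mathrm{Fat}^n_k(F)$.

Suppose that $F_i'=1$ for all $i$, and let $o_k\colon1\to 1/\mathrm{Fat}_k$ be the quotient map. It is null exactly when $\mathrm{Fat}_k\to1$ has a section.

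**Lemma 3.1** *The map $o_k$ factors through $o_0^{\wedge(k+1)}$.*

**Proof** It suffices to factor $o_{k+1}$ through $o_k\wedge o_0$. The fiber of the latter map is the pushout of
$$\mathrm{Fat}_k\longleftarrow \mathrm{Fat}_k\wedge\mathrm{Fat}_0\longrightarrow\mathrm{Fat}_0 .$$
So we must show that the two resulting maps $\mathrm{Fat}_k\wedge\mathrm{Fat}_0\to\mathrm{Fat}_{k+1}$ are homotopic over $1$.

For $0\le j\le n$, consider the maps
$$F(\sigma)\wedge F(\emptyset)\longrightarrow F(\sigma\setminus\{1,\dots,j\})$$
that retain the first $j$ factors of $F(\emptyset)$ and the last $n-j$ factors of $F(\sigma)$, and send all other factors to $1$. They are natural in $\sigma$, and induce a map $g_j\colon\mathrm{Fat}_k\wedge\mathrm{Fat}_0\to\mathrm{Fat}_{k+1}$ over $1$. The two maps to be compared are $g_0$ and $g_n$.

The transformations defining $g_{j-1}$ and $g_j$ agree after they are continued, along the cube, to
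$$F\bigl((\sigma\setminus\{1,\dots,j\})\cup\{j\}\bigr).$$
This subset has at most $k+1$ elements. Hence $g_{j-1}\simeq g_j$ over $1$. ∎

**Definition 3.2** Let $C$ be a spectrum and $u\in\pi_dC$. Let $F_u\to\mathbb S$ be the fiber of $u\colon\mathbb S\to\Sigma^{-d}C$. We define $a_n(u)$ to be the least $k\ge0$ such that $\mathrm{Fat}^n_k(F_u)\to\mathbb S$ has a section.

Clearly $a_n(u)\le n$. A map $C\to C'$ taking $u$ to $u'$ induces a map $F_u\to F_{u'}$ over $\mathbb S$, so that $a_n(u')\le a_n(u)$. Equality holds if $C\to C'$ is the inclusion of a retract.

## 4 The category of a product

Let $Y$ be a based connected finite complex, let $u\in\pi_d\mathbb S[\Omega Y]$ with $d\ge1$, and let
$$k\ge\max(\dim Y,\,d+2).$$
By the Freudenthal theorem, $u$ is represented by a map
$$\bar u\colon S^{d+k}\longrightarrow A=\Omega Y_+\wedge S^k$$
that is itself a suspension.

Let $T=T^k\times S^1$ be the $(k+1)$-torus, let $J$ be its $k$-skeleton, and let $\eta\colon S^k\to J$ attach the top cell. Put $W=J\vee Y$. The homotopy fiber of the pinch map $W\to Y$ is $\Omega Y_+\wedge J$. We define the finite complex
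$$X_k=W\cup e^{d+k+1}$$
by attaching a cell along the composite
$$S^{d+k}\xrightarrow{\ \bar u\ }A\xrightarrow{1\wedge\eta}\Omega Y_+\wedge J\longrightarrow W.$$

**Theorem 4.1** *If $k_1,\dots,k_n\ge\max(\dim Y,d+2)$, then*
$$\mathrm{cat}(X_{k_1}\times\dots\times X_{k_n})=k_1+\dots+k_n+a_n(u).$$

We need one lemma for each inequality. In both, $X=X_k$.

**Lemma 4.2** *There is a map $F\to\mathbb S_X$ such that $F$ has length at most $k$, the cofiber $\mathbb S_X/F$ is induced, and $\mathbb S_X\wedge F_u\to\mathbb S_X$ lifts to $F$.*

**Proof** We work over $X$, and write $R=R_X$. Let $K$ be the fiber of the map $[S^{d+k}]\to[D^{d+k+1}]$ defined by the new cell. There is a cofiber sequence
$$K\longrightarrow[W]\longrightarrow\mathbb S_X\xrightarrow{\ \partial\ }\Sigma K,$$
and $K\to[S^{d+k}]/R$ is an equivalence.

For any based map $\Sigma A'\to X$ we have
$$[\Sigma A']/R\simeq[CA']/[A']\simeq R\wedge\Sigma A',$$
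naturally in $A'$, because the cone $CA'$ is contractible. Since $\bar u$ is a suspension, the composite $K\to[A]\to[A]/R$ is thereby identified with
$$K\wedge u\colon K\longrightarrow K\wedge\Sigma^{-d}\mathbb S[\Omega Y],$$
where $K\simeq\Sigma^{d+k}R$. It follows that $K\wedge F_u\to K\to[A]$ factors through $R$. The same is then true of $K\wedge F_u\to[W]$.

Let $F$ be the cofiber of this last map. The skeleta of $W$ give a filtration of $[W]$ of length $k$. The induced spectrum $K\wedge F_u$ is attached to its $0$-th stage, so its cone can be included in the first stage. Thus $F$ has length at most $k$.

The cofiber of $F\to\mathbb S_X$ is $\Sigma K\wedge\Sigma^{-d}\mathbb S[\Omega Y]$, which is induced. The quotient map is $\partial\wedge u$. It factors through $\mathbb S_X\wedge u$, and this provides the lift. ∎

Put $W'=T\vee Y$. The map $A\to W\subset W'$ extends over $\Omega Y_+\wedge D^{k+1}$, by means of the top cell of $T$. Using the cone on $\bar u$, we get a map $X\to W'$ under $W$. Composing with the projections of $T$ gives maps
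$$X\longrightarrow T^k\qquad\text{and}\qquad X\longrightarrow Q=S^1\vee Y.$$

The coordinates of $T^k$ define $k$ reduced maps $\mathbb S_X\to\Sigma\mathbb S_X$. Let $\nu$ be their product. We also write $\nu\colon[X]\to\Sigma^k\mathbb S_Q$ for its adjoint over $Q$.

Let $q\colon Q\to Y$ be the pinch map. Over $Y$ there is a quotient map $[Q]\to[Q]/[Y]\simeq\Sigma R_Y$. Its adjoint
$$\xi\colon\mathbb S_Q\longrightarrow q^*\Sigma R_Y$$
is null on $Y$, and so is reduced.

**Lemma 4.3** *There are a finite cell spectrum $P$ over $Q$ and a map $\iota\colon P\to\mathbb S_Q$, such that $\Sigma^k\iota$ factors through $\nu\colon[X]\to\Sigma^k\mathbb S_Q$. Moreover, there is a homotopy commutative square*
$$\begin{array}{ccc}
\mathrm{Hom}(P,\mathbb S_Q)&\xrightarrow{\ \xi_*\ }&\mathrm{Hom}(P,q^*\Sigma R_Y)\\
{\scriptstyle\kappa}\downarrow\ \ &&\ \ \downarrow{\scriptstyle\lambda}\\
\mathbb S&\xrightarrow{\ u\ }&\Sigma^{-d}\mathbb S[\Omega Y]
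\end{array}$$
*with $\kappa(\iota)=1$.*

**Proof** We work over $Q$, and write $R=R_Q$. We have $[T]\simeq\mathbb S[T^k]\wedge[S^1]$. A stable splitting of the top cell of $T^k$ gives a map $\Sigma^k[S^1]\to[T]\to[W']$. Since $T^k\times *\subset J$, it restricts to a map $\Sigma^kR\to[W]$. The induced map of cofibers
$$\Sigma^{k+1}R\longrightarrow[W']/[W]\simeq[T]/[J]$$
is an equivalence.

We may therefore view $[X]/[W]\to[W']/[W]$ as the $k$-fold suspension of a map $u'\colon\Sigma^{d+1}R\to\Sigma R$. The fiber of the pair $(W',W)$ over $Y$ is $\Omega Y_+\wedge(T,J)$, and the new cell of $X$ maps into it by the cone on $\bar u$. So $q_!u'$ is classified by $u$, once the cells are suitably oriented.

Define $P$ as the pullback of
$$[S^1]\longrightarrow\Sigma R\xleftarrow{\ u'\ }\Sigma^{d+1}R,$$
and let $\iota$ be the composite $P\to[S^1]\to\mathbb S_Q$. Now $[X]$ is the pullback of $[W']\to[W']/[W]\leftarrow[X]/[W]$, so we obtain a map $\Sigma^kP\to[X]$. The class $\nu$ is defined on $W'$, and on $T$ it is given by the collapse of $T^k$ onto its top cell. Hence its composite with this map is $\Sigma^k\iota$.

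There is a cofiber sequence $R\to P\to\Sigma^{d+1}R$. Let $\kappa$ be restriction to $R$. Then $\kappa(\iota)=1$, so that
$$\mathrm{Hom}(P,\mathbb S_Q)\simeq\mathbb S\iota\vee\mathrm{Hom}(\Sigma^{d+1}R,\mathbb S_Q).$$
Both $\kappa$ and $\xi_*$ are null on the second summand, the latter because $\xi$ is reduced.

It remains to find $\lambda$ with $\lambda(\xi\iota)=u$. The circle maps constantly to $Y$, so $q_![S^1]\to\Sigma R_Y$ has a section. Its pullback $q_!P\to\Sigma^{d+1}R_Y$ therefore has a section as well. Let $\lambda$ be given by adjunction, followed by restriction along this section. The adjoint of $\xi\iota$ is the composite
$$q_!P\longrightarrow\Sigma^{d+1}R_Y\xrightarrow{\ q_!u'\ }\Sigma R_Y .$$
Thus $\lambda(\xi\iota)=u$. ∎

**Proof of theorem 4.1** Write $Z=X_{k_1}\times\dots\times X_{k_n}$ and $N=k_1+\dots+k_n$.

First let $a=a_n(u)$. Pull the maps of lemma 4.2 back to $Z$, and form their fat wedge $\mathrm{Fat}_a$. It receives a map from $\mathbb S_Z\wedge\mathrm{Fat}^n_a(F_u)$ over $\mathbb S_Z$, so $\mathbb S_Z$ is a retract of it.

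Lemma 4.2 filters the unit over $X_{k_i}$ with induced layers numbered $0,\dots,k_i+1$, in such a way that $F$ is stage $k_i$. The external product of these filtrations has induced layers indexed by tuples $(j_1,\dots,j_n)$. The fat wedge consists of the layers for which $j_i=k_i+1$ holds for at most $a$ indices. Filtering by $j_1+\dots+j_n$, we see that it has length at most $N+a$. Also
$$\dim Z=\sum(k_i+d+1)\le2N-1.$$
Proposition 2.2(2) now gives $\mathrm{cat}(Z)\le N+a_n(u)$.

Conversely, $T^N$ is a retract of $Z$, so $\mathrm{cat}(Z)=N+a$ for some $a\ge0$. Over $Q^n$, form the fat wedges of the $n$ pullbacks of $\mathrm{fib}(\xi)\to\mathbb S_Q$. Each of these maps has a section on the fiber, so $o_0$ is reduced. By proposition 2.2(1) and lemma 3.1, the product of $\nu\boxtimes\dots\boxtimes\nu$ with the pullback of $o_a$ is null on $Z$.

Take the adjoint over $Q^n$, and apply lemma 4.3 to each factor. We find that $o_a\circ(\iota_1\boxtimes\dots\boxtimes\iota_n)$ is null. Hence $\iota_1\boxtimes\dots\boxtimes\iota_n$ lifts to $\mathrm{Fat}_a$.

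The functor $\mathrm{Hom}(P_1\boxtimes\dots\boxtimes P_n,-)$ is exact. Since the $P_i$ are finite, it takes $E_1\boxtimes\dots\boxtimes E_n$ to the smash product of the spectra $\mathrm{Hom}(P_i,E_i)$. So $\iota_1\wedge\dots\wedge\iota_n$ lifts to the $a$-th fat wedge of the arrows
$$\mathrm{Hom}(P_i,\mathrm{fib}(\xi))\longrightarrow\mathrm{Hom}(P_i,\mathbb S_Q).$$
The square in lemma 4.3 maps each of these arrows to $F_u\to\mathbb S$, taking $\iota_i$ to $1$. Therefore $a_n(u)\le a$. ∎

## 5 The Rees construction

Let $\mathbb S[t]$ be the commutative ring spectrum $\mathbb S[\mathbb N]$. Given $u\in\pi_dC$, let $M$ be the fiber of the $\mathbb S[t]$-module map
$$u\colon\mathbb S[t]\longrightarrow\Sigma^{-d}C\wedge\mathbb S[t]/t. \tag{5.1}$$
Smash powers and fat wedges of $M$ are formed over $\mathbb S[t]$.

**Lemma 5.2**

1. *If $a_n(u)\le j$, then $t^j\in\pi_0\mathbb S[t]$ lifts to $M^{\wedge n}$.*
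2. *If $t^j$ lifts to $\mathrm{Fat}^n_k(M)$, then $a_n(u)\le j+k$.*

**Proof** The Rees construction takes a sequence $E_0\to E_1\to\cdots$ to the $\mathbb S[t]$-module $\bigvee_jE_j$. It preserves colimits and takes Day convolution to the smash product. The map $M\to\mathbb S[t]$ is obtained in this way from
$$(F_u\to\mathbb S\to\mathbb S\to\cdots)\longrightarrow(\mathbb S\to\mathbb S\to\mathbb S\to\cdots).$$
So $t^j$ lifts to $\mathrm{Fat}^n_k(M)$ if and only if the map from its $j$-th summand to $\mathbb S$ has a section.

Let $F(-)$ be the $n$-cube defined by $F_u\to\mathbb S$. The $j$-th summand is the homotopy colimit of the spectra
$$F(\sigma\cup\{i: j_i>0\}),$$
taken over all $\sigma$ with $|\sigma|\le k$ and all $(j_1,\dots,j_n)\in\mathbb N^n$ with sum at most $j$. This colimit maps to $\mathrm{Fat}^n_{j+k}(F_u)$ over $\mathbb S$, proving (2). For $k=0$, the tuples of zeros and ones define a map into it from $\mathrm{Fat}^n_j(F_u)$, proving (1). ∎

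## 6 Koszul modules

Let $MP=\bigvee_{i\in\mathbb Z}\Sigma^{2i}MU$ be periodic complex cobordism, with its commutative ring structure as a Thom spectrum. Its odd homotopy groups vanish, and $L=\pi_0MP$ is the Lazard ring, a polynomial ring over $\mathbb Z$. We use periodicity to move all even degrees to degree zero.

In this section $A$ is the smash product of $MP$ with a monoid ring $\mathbb S[\mathbb N^a\times\mathbb Z^b]$. Thus $A$ is even and $\pi_0A$ is an integral domain. For nonzero elements $f_i\in\pi_0A$, the *Koszul module* is
$$U=A/(f_1,\dots,f_s)=A/f_1\wedge_A\dots\wedge_AA/f_s.$$
The following facts are standard (cf [EKMM97, chapter V]).

**Lemma 6.1** *Every element of the ideal $(f_1,\dots,f_s)$ acts on $U$ by a null map of $A$-modules. The map $U\to U\wedge_AU$ induced by the unit $A\to U$ has a retraction. If the sequence is regular, then $U$ is even and $\pi_0U=\pi_0A/(f_1,\dots,f_s)$.*

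**Proof** Since $f_i$ is not a zero divisor, $\pi_1(A/f_i)=0$. An endomorphism of $A/f_i$ is therefore determined by its value on the unit, and multiplication by $f_i$ is null. This proves the first claim. It also shows that $U\to U\wedge_AA/f_i$ is split, and iteration gives the second claim. The third follows from the long exact sequences. ∎

The next lemma describes the cover of a blow-up by its two affine charts.

**Lemma 6.2** *For nonzero $f,g\in\pi_0A$ there is a cofiber sequence of $A$-modules*
$$A\longrightarrow A[y]/(f-gy)\ \vee\ A[y]/(g-fy)\longrightarrow A[y^{\pm1}]/(f-gy).$$

**Proof** Multiplication by $f-gy$ maps the first of the arrows
$$A[y]\vee y^{-1}A[y^{-1}]\longrightarrow A[y^{\pm1}],\qquad A[y]\vee A[y^{-1}]\longrightarrow A[y^{\pm1}]$$
to the second. The first arrow is an equivalence, and the second has fiber $A$. Pass to cofibers, and rename $y^{-1}$ as $y$ in the second summand. ∎

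## 7 A finitely presented module

Fix a computable non-decreasing sequence of rational numbers $\theta_r\in(0,1)$, for $r\ge0$, with limit $\theta<1$. For $r,j\ge0$ put
$$\epsilon(r,j)=\lfloor(j+1)\theta_r\rfloor-\lfloor j\theta_r\rfloor\in\{0,1\}.$$
For $\epsilon=0,1$, let $I_\epsilon\subset\mathbb Z^2$ consist of the pairs $(r,j)\in\mathbb N^2$ with $\epsilon(r,j)=\epsilon$. Let $I_2=\mathbb N\times\{0\}$.

These three sets are infinite and decidable. Hence, for $\epsilon=0,1,2$, there is a computable permutation $s_\epsilon$ of $\mathbb Z^2$ that is a single infinite cycle on $I_\epsilon$ and is the identity elsewhere. We also use the permutations $\alpha(r,j)=(r,j+1)$ and $\beta(r,j)=(r+1,j)$.

Let $G_0$ be the group generated by five letters $\alpha,\beta,s_0,s_1,s_2$ and by elements $h_i$, for $i\in\mathbb Z^2$, subject to
$$g\,h_i\,g^{-1}=h_{g(i)}$$
for each of the five letters $g$. It is generated by these letters and $h=h_{(0,0)}$, and it is recursively presented. By Higman's theorem [Hi61], every finitely generated, recursively presented group embeds in a finitely presented group. Choose such an embedding $G_0\subset G$.

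The group $G_0$ acts on $\mathbb Z^2\times\{0,1\}$. The five letters act on the first factor, and $h_i$ is the transposition of $(i,0)$ and $(i,1)$. This set is contained in the induced $G$-set
$$\Delta=G\times_{G_0}(\mathbb Z^2\times\{0,1\}).$$

Choose $i_\epsilon\in I_\epsilon$, and let $H_\epsilon$ be the subgroup generated by $s_\epsilon$ and $h_{i_\epsilon}$. Then
$$h_i\in H_\epsilon\ \text{ if } i\in I_\epsilon,\qquad\text{and}\qquad H_\epsilon\text{ fixes }(i,0)\in\Delta\ \text{ if } i\notin I_\epsilon. \tag{7.1}$$

Let $B$ be the product of $S^{13}$ with a finite $2$-complex whose fundamental group is $G$. The endomorphism ring $\pi_*\mathbb S[\Omega B]$ of $R_B$ receives a map from $\mathbb Z[G][z]$, where $z$ is the degree $12$ class of the bottom cell of $\Omega S^{13}$. We choose conventions so that endomorphisms act on the fiber of $R_B$ by left multiplication.

Let $V=\mathbb S/9$, and let $v\colon\Sigma^{12}V\to V$ be an Adams map, inducing an isomorphism in complex $K$-theory [Ad66]. On $MU_*V=MU_*/9$ it is multiplication by an element $x\in MU_{12}$. This element is not divisible by $3$, since otherwise $v$ would be nilpotent in $K$-theory.

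Put
$$\delta_0=v-z\alpha,\qquad\delta_1=v-3z\alpha,\qquad\delta_2=1-\beta.$$
Consider the six graded endomorphisms $\delta_\epsilon(1-\gamma)$ of $V\wedge R_B$, where $\epsilon\in\{0,1,2\}$ and $\gamma\in\{s_\epsilon,h_{i_\epsilon}\}$. They are the components of a map
$$\bigl(\textstyle\bigvee^4\Sigma^{12}V\vee\bigvee^2V\bigr)\wedge R_B\longrightarrow V\wedge R_B. \tag{7.2}$$

**Definition 7.3** Let $\mathbf C$ be the cofiber of (7.2), and let $C$ be its fiber at the base point. Let $u\in\pi_{12}C$ be the image of the bottom cell under $3v(1-h)$.

The spectrum $\mathbf C$ has finitely many cells over $B$, in dimensions between $0$ and $14$. Its fiber $C$ is connective and $3$-local. We also write $u$ for the Hurewicz image in $MP_0(C)$.

**Lemma 7.4** *For each $r\ge0$ there are elements $e_0,e_1,\ldots\in MP_0(C)$ such that*
$$9e_j=0,\qquad u=3xe_0,\qquad xe_j=3^{\epsilon(r,j)}e_{j+1}.$$

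**Proof** The bottom cell of $V$ defines an $L$-linear map $(L/9)[G][z]\to MP_0(C)$. Read $x$ for $v$ in the expressions $\delta_\epsilon$. This map kills the right ideal generated by the six elements $\delta_\epsilon(1-\gamma)$. That ideal contains $\delta_\epsilon(1-g)$ for every $g\in H_\epsilon$.

Let $e_{r,j}$ be the image of
$$z^j\alpha^j\beta^r(1-h)=(1-h_{(r,j)})\,z^j\alpha^j\beta^r.$$
By (7.1), the relation $\delta_2$ gives $e_{r,0}=e_{r+1,0}$, and the relation $\delta_{\epsilon(r,j)}$ gives $xe_{r,j}=3^{\epsilon(r,j)}e_{r,j+1}$. Since $u=3xe_{0,0}$, we may take $e_j=e_{r,j}$. ∎

There is a converse, which shows that the group has introduced no unwanted relations.

**Lemma 7.5** *Let $E$ be an even $MP$-module with $9\pi_0E=0$. Let $c_{r,j}\in\pi_0E$, for $r,j\ge0$, satisfy*
$$c_{r,0}=c_{0,0},\qquad xc_{r,j}=3^{\epsilon(r,j)}c_{r,j+1}.$$
*Then there is a map of spectra $C\to E$ taking $u$ to $3xc_{0,0}$.*

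**Proof** Extension of scalars along $\Omega B\to G\times\Omega S^{13}$ gives a map $C\to\bar C$. By the James splitting, $\mathbb S[G\times\Omega S^{13}]$ is a wedge of even spheres, indexed by the monomials $z^jg$. So $\bar C$ is the cofiber of a map between wedges of even suspensions of $V$.

By the hypotheses on $E$, restriction to the bottom cell is a bijection $[\Sigma^{2i}V,E]\to\pi_{2i}E$. It therefore suffices to find an $L$-linear map $\psi\colon(L/9)[G][z]\to\pi_0E$ that kills each $\delta_\epsilon(1-\gamma)z^jg$ and takes $1-h$ to $c_{0,0}$.

Let $\phi_j\colon\Delta\to\pi_0E$ take the value $c_{r,j}$ at $((r,j),0)$, for each $r\ge0$, and vanish at all other points. With $p_0=((0,0),0)$, set
$$\psi(z^jg)=\phi_j(gp_0).$$
Then $\psi(1-h)=c_{0,0}$, and
$$\psi\bigl(\delta_\epsilon(1-\gamma)z^jg\bigr)=\Phi(gp_0)-\Phi(\gamma gp_0),$$
where
$$\Phi(p)=\begin{cases}x\phi_j(p)-3^\epsilon\phi_{j+1}(\alpha p)&\text{for }\epsilon=0,1,\\ \phi_j(p)-\phi_j(\beta p)&\text{for }\epsilon=2.\end{cases}$$

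In each case $\Phi$ is supported on points of the form $((r,j),0)$. By hypothesis it vanishes at such a point if $(r,j)\in I_\epsilon$. So by (7.1) it is supported on fixed points of $H_\epsilon$, and is therefore $H_\epsilon$-invariant. Hence $\Phi(gp_0)=\Phi(\gamma gp_0)$. ∎

## 8 The lower estimate

In this section and the next, $u$ is the class of definition 7.3 and $M$ is the fiber of (5.1).

**Proposition 8.1** $\displaystyle\liminf_n a_n(u)/n\ge(1-\theta)/2$.

**Proof** Choose positive integers $l$ and $m$ with $\theta\le l/m<1$. Let $A=MP[t,\varpi]$ and
$$U=A/(\varpi^m-3,\ x-\varpi^l,\ t-9).$$
Smash products of $A$-modules are taken over $A$.

The ring $L[\varpi]/(\varpi^m-3)$ is a domain. In it, $\varpi$ is a prime element that does not divide $x-\varpi^l$. It follows that the displayed sequence is regular, and that $\varpi$ is not a zero divisor in $\pi_0U$. It is not a unit either, since $L/(3,x)\ne0$. In $\pi_0U$ we have $t=9=\varpi^{2m}$, so $U/t$ is even and its homotopy is killed by $9$.

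Put $\omega=\varpi^{m+l}$ and $c=\varpi^{m-l}$. The elements
$$c_{r,j}=\varpi^{\,lj-m\lfloor j\theta_r\rfloor}\in\pi_0(U/t)$$
are defined, because $\theta_r\le l/m$, and they satisfy the hypotheses of lemma 7.5. We get a map $\Sigma^{-12}C\to U/t$ taking $u$ to $3x=\omega$. Since $t$ acts on $U/t$ by a null map, it extends to an $A$-module map
$$\Sigma^{-12}C\wedge A/t\longrightarrow U/t.$$

Smash this with $U$, and apply the retraction $U\wedge U\to U$ of lemma 6.1. The result is a factorization of $\omega\colon U\to U/t$ through $u\wedge U$. Let $M_A=M\wedge_{\mathbb S[t]}A$, and let $M'$ be the fiber of $\omega\colon A\to A/t$. Passing to fibers gives a map $M_A\wedge U\to M'\wedge U$ over $U$. Applied to one factor at a time, it yields a map
$$M_A^{\wedge n}\wedge U\longrightarrow M'^{\wedge n}\wedge U \tag{8.2}$$
over $U$.

We may also describe $M'$ as the fiber of $(\omega,-t)\colon A\vee A\to A$, mapping to $A$ by the first projection. On $U$ we have $t\simeq\omega c$. A change of coordinates therefore gives
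$$M'\wedge U\simeq U\vee\Sigma^{-1}U/\omega,$$
where the structure map to $U$ is multiplication by $c$ on the first summand. By induction, $M'^{\wedge n}\wedge U$ is the wedge of $U$, with structure map $c^n$, and of modules having $A/\omega$ as a smash factor. The homotopy of the latter modules is killed by $\omega$, by lemma 6.1.

Let $a=a_n(u)$. By lemma 5.2(1) and (8.2), the element $t^a\in\pi_0U$ lifts to $M'^{\wedge n}\wedge U$. Multiplying the lift by $\omega$, we find that $\omega t^a\in c^n\pi_0U$. Comparison of powers of $\varpi$ gives
$$m+l+2m\,a_n(u)\ge(m-l)n.$$
So the lower limit is at least $(1-l/m)/2$. Now let $l/m$ tend to $\theta$. ∎

## 9 The upper estimate

We use the following quantitative form of the nilpotence theorem [DHS88]. It is due to Hopkins and Smith, and an account is given in [Ma18].

**Theorem 9.1** *For each prime $p$ there is a function $g\colon\mathbb N\to\mathbb N$, with $g(N)/N\to0$, that has the following property. If $E$ is a $p$-local spectrum with $\pi_iE=0$ for $i<-N$, then every element of $\pi_0E$ of Adams–Novikov filtration greater than $g(N)$ is zero.*

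Fix $r$, and write $\theta_r=l/m$ with $0<l<m$. Regard $\mathbb S[\tau]$ as an $\mathbb S[t]$-algebra, with $t=\tau^{2m}$. Let $M^\flat$ be the fiber of
$$\tau^{m-l}u\colon\mathbb S[\tau]\longrightarrow\Sigma^{-12}C\wedge\mathbb S[\tau]/t. \tag{9.2}$$
It is the pullback of $M\wedge_{\mathbb S[t]}\mathbb S[\tau]\to\mathbb S[\tau]$ along multiplication by $\tau^{m-l}$. We form its fat wedges over $\mathbb S[\tau]$, and write
$$o^n_k\colon\mathbb S[\tau]\longrightarrow\mathbb S[\tau]/\mathrm{Fat}^n_k(M^\flat)$$
for the quotient maps.

**Lemma 9.3** *For every $n$, the class $(o^n_0)^{\wedge4}$ has zero Hurewicz image in $MU$-homology.*

**Proof** Consider the Koszul modules $U=A/(\varpi^m-3,f,f')$, where $A=MP[\tau,\varpi,y,w]$, possibly with $y$ or $w$ inverted, and
$$f\in\{x-\varpi^ly,\ \varpi^l-xy\},\qquad f'\in\{\varpi-\tau w,\ \tau-\varpi w\}.$$
We first show that (9.2) becomes null after smashing with any such $U$.

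We calculate in $\pi_0(C\wedge A)$ modulo $(\varpi^m-3,f,f')$, using the elements $e_j$ of lemma 7.4. We claim that
$$u=\varpi^{m+l}e\qquad\text{for some $e$ with }\varpi^{2m}e=0. \tag{9.4}$$
If $x=\varpi^ly$, take $e=ye_0$. If instead $\varpi^l=xy$, put
$$d_j=y^j\,\varpi^{\,m+m\lfloor jl/m\rfloor-lj}.$$
The exponent of $\varpi$ is positive. We have $d_0=3$ and $xd_{j+1}=3^{\epsilon(r,j)}d_j$, so that
$$xd_je_j=3^{\epsilon(r,j)}d_je_{j+1}=xd_{j+1}e_{j+1}.$$
Consequently
$$u=xd_0e_0=xd_me_m=xy^m\varpi^me_m=\varpi^{m+l}y^{m-1}e_m .$$
This proves (9.4).

If $\varpi=\tau w$, then (9.4) gives $\tau^{m-l}u=t\,w^{m+l}e$. If $\tau=\varpi w$, it gives $\tau^{m-l}u=0$. In all cases
$$\tau^{m-l}u\in(t,\ \varpi^m-3,\ f,\ f')\,\pi_0(C\wedge A).$$
This ideal acts on $U/t$ by null maps. Hence the smash product of (9.2) with $U$ is null.

It follows that $M^\flat\wedge U\to U$ has a section. By iteration, so does $(M^\flat)^{\wedge n}\wedge U\to U$. Thus $o^n_0\wedge U$ is null for every $n$.

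Now apply lemma 6.2 over $MP[\tau,\varpi]$ to the two pairs $(x,\varpi^l)$ and $(\varpi,\tau)$. We obtain a filtration of $MP[\tau,\varpi]/(\varpi^m-3)$ with four layers, each a wedge of shifts of modules $U$ as above. By lemma 2.1, the smash product of $(o^n_0)^{\wedge4}$ with this module is null. The module is free of rank $m$ over $MP[\tau]$, and $MU$ is a retract of $MP$. The lemma follows. ∎

**Proposition 9.5** $\displaystyle\limsup_n a_n(u)/n\le(1-\theta)/2$.

**Proof** The homotopy of $M^\flat$ vanishes below degree $-13$. So the homotopy of the target of $o^n_k$ vanishes below degree $-13n$, whatever the value of $k$. This target is $3$-local, since it is a homotopy colimit of cofibers of smash powers of $M^\flat\to\mathbb S[\tau]$.

Take $s=g(13n)+1$ and $k=4s-1$, with $g$ as in theorem 9.1 for $p=3$. By lemma 3.1, the class $o^n_k$ factors through the $s$-th smash power of $(o^n_0)^{\wedge4}$. By lemma 9.3, it therefore has Adams–Novikov filtration at least $s$. Hence it is zero, and $\mathrm{Fat}^n_k(M^\flat)\to\mathbb S[\tau]$ has a section.

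By naturality of fat wedges, $\tau^{(m-l)n}$ lifts to $\mathrm{Fat}^n_k(M)\wedge_{\mathbb S[t]}\mathbb S[\tau]$. So does its multiple $t^j$, where $j=\lceil(m-l)n/2m\rceil$. The inclusion $\mathbb S[t]\to\mathbb S[\tau]$ has an $\mathbb S[t]$-linear retraction, so $t^j$ lifts to $\mathrm{Fat}^n_k(M)$. Lemma 5.2(2) now gives
$$a_n(u)\le\left\lceil\frac{(1-\theta_r)\,n}{2}\right\rceil+4g(13n)+3.$$
The upper limit is thus at most $(1-\theta_r)/2$, for every $r$. ∎

## 10 The growth rate

It remains to place the class $u$ in the stable homotopy of a loop space.

**Lemma 10.1** *There is a connected finite complex $Y$, of dimension at most $29$, such that $\Sigma^{14}C$ is a retract of $\mathbb S[\Omega Y]$.*

**Proof** The cells of $\Sigma^{14}\mathbf C$ lie in dimensions $14$ to $28$. We realize them one at a time as cells of a retractive space over $B$. At each stage the homotopy fiber over $B$ is $13$-connected, and the next attaching map is a stable homotopy class of this fiber in degree at most $27$. By the Freudenthal theorem it is represented by a map of spaces. We obtain a finite retractive space over $B$ whose fiber $\Phi$ satisfies $\Sigma^\infty\Phi\simeq\Sigma^{14}C$.

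Let $Y$ be its fiberwise reduced suspension. Since $\dim B=15$, we may take $Y$ to be a finite complex of dimension at most $29$. The map $Y\to B$ has a section, so $\Omega Y\simeq\Omega\Sigma\Phi\times\Omega B$. Finally, $\Sigma^\infty\Phi$ is a retract of $\mathbb S[\Omega\Sigma\Phi]$. ∎

**Theorem 10.2** *If $X$ is a connected finite complex, then $\rho(X)$ is computable from above. If $\rho\ge58$ is computable from above, then there is a connected finite complex $X$ with*
$$\lim_n\frac{\mathrm{TC}_n(X)}n=\lim_n\frac{\mathrm{cat}(X^n)}n=\rho.$$

**Proof** For the first claim we may assume that $X$ is a simplicial complex. Then $\mathrm{cat}(X^n)\le m$ if and only if some iterated barycentric subdivision of $X^n$ is covered by $m+1$ subcomplexes, each null-homotopic in $X^n$. By simplicial approximation, such a cover and its null-homotopies have a finite certificate. The fractions $m/n$ with $\mathrm{cat}(X^n)\le m$ can therefore be enumerated. Their successive minima converge to $\rho(X)$.

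Now let $\rho\ge58$ be computable from above. If $\rho$ is an integer, take the torus of that dimension. Otherwise write
$$\rho=k_1+k_2+1-\theta,$$
with integers $k_1,k_2\ge29$ and $0<\theta<1$. Then $\theta$ is the limit of a computable non-decreasing sequence of rational numbers in $(0,1)$. Construct $C$ and $u$ from this sequence, as in section 7. By propositions 8.1 and 9.5,
$$\lim_n\frac{a_n(u)}n=\frac{1-\theta}2.$$

By lemma 10.1 we may regard $u$ as a class in $\pi_{26}\mathbb S[\Omega Y]$, without changing the numbers $a_n(u)$. Theorem 4.1 applies with $d=26$. For $X=X_{k_1}\times X_{k_2}$ it gives
$$\mathrm{cat}(X^n)=(k_1+k_2)n+a_{2n}(u).$$
Divide by $n$ and pass to the limit. ∎

## 11 Examples

**Example 11.1** Let $\mathcal F_X(s)=\sum_{n\ge1}\mathrm{TC}_{n+1}(X)s^n$. Since $\mathrm{TC}_n(X)/n$ tends to $\rho(X)$, we have
$$\lim_{s\to1^-}(1-s)^2\mathcal F_X(s)=\rho(X).$$
The series has integer coefficients. So if it is a rational function, it lies in $\mathbb Q(s)$, and $\rho(X)$ is rational. Taking $\rho=57+\sqrt2$ in theorem 10.2 gives a finite complex for which $\mathcal F_X$ is not rational.

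**Example 11.2** In the same way, if $\mathcal F_X$ is an algebraic function, then $\rho(X)$ is an algebraic number. For a finite complex with growth rate $55+\pi$, the series $\mathcal F_X$ is therefore transcendental.

**Example 11.3** Let $H$ be a recursively enumerable set of positive integers that is not recursive. The number $\rho=59-\sum_{i\in H}4^{-i}$ is computable from above, but is not computable. Hence there is a single finite complex whose growth rate no algorithm can approximate to within arbitrary prescribed errors.
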